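\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ut}{\underline{t}}
\newcommand{\one}{\underline{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\title{Poincar\'e Series of Plane Valuations and Yamamoto's Theorem over an
Arbitrary Residue Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

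\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a two-dimensional regular local ring, with no hypothesis on its residue
field or on its characteristic. We prove that the Poincar\'e series of any finite
collection of curve and divisorial valuations of $R$ is given by a product formula of
A'Campo type. For the real plane the series was introduced by Campillo, Delgado and
Gusein-Zade, who computed it for a single valuation. We then determine what remains
of the theorem of Yamamoto. A collection of divisorial valuations is determined, up to
equisingularity, by its Poincar\'e series. A reduced curve is determined by its
Poincar\'e series together with the residue degrees of its branches, and for every
number $r\ge2$ of branches these degrees cannot be omitted. In particular, the series
of a real plane curve and the list of its real branches determine the topological type
of the complexification, while the series alone determines the number of real branches
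only modulo $r-1$.
\end{abstract}

\section*{Introduction}

Let $(R,\mm,k)$ be a two-dimensional regular local ring and let $V=(v_1,\dots,v_r)$
be a collection of \emph{plane valuations}, each of them being the order of vanishing
along a branch or along an exceptional curve. The colengths of the ideals
$J(\alpha)=\{g\in R: v_i(g)\ge\alpha_i \text{ for all } i\}$ define the
\emph{Poincar\'e series} $P_V(\ut)\in\Z[[t_1,\dots,t_r]]$ (see \cite{CDK}). For the
complex plane this series is well understood. It is a product of binomials
$(1-\ut^{m})^{\pm1}$ read from a resolution (see \cite{Duke} for curves, \cite{DG}
for divisors and \cite{CDGH} in general), and for a curve with $r\ge2$ branches it is
the Alexander polynomial of the link. By the theorem of Yamamoto \cite{Yamamoto}, it
therefore determines the equisingularity type of the curve. The analogous statement
for divisorial valuations was proved in \cite{CDG-div}.

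Much less is known when $k$ is not algebraically closed, as happens for real curves
and for curves on arithmetic surfaces. Campillo, Delgado and Gusein-Zade defined the
Poincar\'e series of a collection of valuations on the ring of real analytic germs,
and computed it for one curve valuation \cite{Real1} and for one divisorial valuation
\cite{Real2}. The structure of a single valuation over an arbitrary residue field is
described in \cite{CV}. For several valuations over a perfect field,
Moyano-Fern\'andez \cite{Moyano} expressed a motivic version of the series in terms of
a resolution. To our knowledge, two questions have remained open for $r\ge2$, already
for $k=\R$: is $P_V$ still a product of binomials, and does it still determine the
equisingularity type? The purpose of this article is to answer both, for every $R$.
The answer to the first one is positive. The answer to the second one is positive for
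divisors and negative for curves, where the missing information is the residue degree
of each branch.

\medskip

In Section~\ref{sec:val} we attach to $V$ a tree with two numerical functions, and we
check that it is equivalent to the equisingularity type
(Proposition~\ref{prop:type}). This is the Eggers--Wall tree (see \cite{Wall,FJ}),
adapted to the presence of residue field extensions. The material is essentially
standard, and we include proofs in the form in which it is needed.

In Section~\ref{sec:series} we prove the formula
\[
P_V(\ut)=\prod_{\sigma}\;
\frac{\prod_{Q}\bigl(1-\ut^{\,[k(Q):k_\sigma]\,m_\sigma}\bigr)}{(1-\ut^{\,m_\sigma})^{2}}
\]
(Theorem~\ref{thm:product}). Here $\sigma$ runs over the exceptional curves
$E_\sigma\simeq\mathbb P^1_{k_\sigma}$ of a resolution, and $Q$ over the points at which
$E_\sigma$ meets another exceptional curve or a branch. Integration with respect to
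the Euler characteristic is not available in this generality. We use instead the
vanishing theorems for rational surface singularities, in the spirit of
\cite{CDG-rat,CHR}, and an induction on the leaves of the dual graph. A projection
formula like that of Torres \cite{Torres} follows (Corollary~\ref{cor:torres}).

Section~\ref{sec:recover} deals with the inverse problem. The series determines the
type of a collection of divisorial valuations (Theorem~\ref{thm:div}), and, together
with the residue degrees, the type of a curve (Theorem~\ref{thm:curves}). For curves
the point is to find the intersection multiplicities. The one-variable
specializations of the series give certain products of them; this observation is due
to Delgado \cite[Section~5]{Delgado}, who used it for good semigroups with three
branches. We show that their \emph{ratios} can be read from the extremal exponents of
the product formula (Lemma~\ref{lem:ratios}), and the two facts together are enough
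for any $r$. For $k=\C$ the argument gives another proof of Yamamoto's theorem.

Finally, in Section~\ref{sec:real} we apply the results to real curves and we show by
examples that the hypotheses of the previous section cannot be removed.

\section{Plane valuations}\label{sec:val}

Completion does not change colengths, so we assume from now on that $R$ is complete.
The field $k$ may be finite or imperfect, and $R$ need not contain a field. We put
$I=\{1,\dots,r\}$; for $Y\subset I$, $\one_Y\in\Z^r$ is the characteristic vector of
$Y$, and $\one=\one_I$.

\subsection{Modifications}

\begin{notations}\label{not:mod}
A \emph{modification} is a composition $X\to\Spec R$ of one or more blow-ups of closed
points. Its reduced exceptional divisor $E=\sum_{\sigma\in\Gamma}E_\sigma$ has simple
normal crossings, and $E_\sigma\simeq\mathbb P^1_{k_\sigma}$, where $k_\sigma$ is the
residue field of the point whose blow-up creates $E_\sigma$. We denote by $w_\sigma$
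the order of vanishing along $E_\sigma$ and we put
\[
d_\sigma=[k_\sigma:k],\qquad e_\sigma=\min\{w_\sigma(g):g\in\mm\}.
\]
For a divisor or a line bundle, $\deg_\sigma$ is the degree \emph{over $k_\sigma$} of
the restriction to $E_\sigma$.

The dual graph $\Gamma$ is a tree. We root it at the vertex $0$ given by the first
blow-up, so that $d_0=e_0=1$. For $\tau\ne0$, $\tau^-$ is the vertex preceding $\tau$.
We write $x\le y$ if $x$ lies on the path $[0,y]$, and $x\wedge y$ for the last point
of $[0,x]\cap[0,y]$. A further blow-up changes $\Gamma$ by one of two moves.
\begin{itemize}
\item[(F)] The centre is a point $Q\in E_\sigma$ which is smooth on $E$. A new vertex
$\tau$ is attached to $\sigma$, with $e_\tau=e_\sigma$ and $k_\tau=k(Q)$.
\item[(N)] The centre is a node $Q=E_{\tau^-}\cap E_\tau$. A new vertex $\rho$ is
inserted in the edge $[\tau^-,\tau]$, with $e_\rho=e_{\tau^-}+e_\tau$ and $k_\rho=k(Q)$.
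\end{itemize}
In both moves the new nodes have residue field $k(Q)$. By induction,
\begin{equation}\label{eq:node}
E_{\tau^-}\cap E_\tau \text{ is a reduced point with residue field } k_\tau .
\end{equation}
Thus $k_\rho=k_\tau$ in (N). Moreover, $\deg_\tau E_{\tau^-}=1$ and
$\deg_{\tau^-}E_\tau=\ell_\tau$, where $\ell_\tau:=d_\tau/d_{\tau^-}$.
\end{notations}

The total transforms of the successive exceptional curves form a basis of
$\bigoplus_\sigma\Z E_\sigma$. The one corresponding to $\sigma$ has degree $-1$ on
$E_\sigma$ and degree $0$ on the curves created later. Hence there is a basis
$(E^*_\tau)$ of this lattice such that $\deg_\sigma E^*_\tau$ is $-1$ for
$\sigma=\tau$ and $0$ otherwise. The first total transform is
$E_0^*=\sum e_\sigma E_\sigma$.

\begin{definition}\label{def:cn}
The \emph{contact} $c$ is defined on the vertices by
\[
c(0)=1,\qquad c(\tau)=c(\tau^-)+\frac1{e_{\tau^-}\,e_\tau\,d_\tau},
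\]
and is extended linearly to the geometric tree $|\Gamma|$. To the edge
$[\tau^-,\tau]$ we attach the integer $\varepsilon=\gcd(e_{\tau^-},e_\tau)$ and the
\emph{index} $n=\varepsilon\,d_\tau$. For a point $x\neq0$, $\varepsilon(x)$ and $n(x)$
are the values on the edge through which $[0,x]$ arrives at $x$. We put
$\varepsilon(0)=n(0)=1$.
\end{definition}

Since $\frac1{a(a+b)}+\frac1{(a+b)b}=\frac1{ab}$, a move (N) subdivides an edge
without changing $c$, $\varepsilon$ or $n$. So the tree of a modification is a
subtree of the tree of any modification which dominates it.

\begin{lemma}\label{lem:dual}
For every $\tau\in\Gamma$ one has
$E^*_\tau=e_\tau d_\tau\sum_{\sigma}e_\sigma\,c(\sigma\wedge\tau)\,E_\sigma$.
\end{lemma}

\begin{proof}
Put $\varphi(\sigma)=c(\sigma\wedge\tau)$ and
$D=\sum e_\sigma\varphi(\sigma)E_\sigma$. Comparing $D$ with $\varphi(\sigma)E_0^*$
gives
\[
\deg_\sigma D=\varphi(\sigma)\deg_\sigma E_0^*
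+e_{\sigma^-}\bigl(\varphi(\sigma^-)-\varphi(\sigma)\bigr)
+\sum_{\rho^-=\sigma}\ell_\rho e_\rho\bigl(\varphi(\rho)-\varphi(\sigma)\bigr),
\]
where the middle term is absent for $\sigma=0$. The first two terms add up to
$-1/(e_\sigma d_\sigma)$ if $\sigma\le\tau$, and to $0$ otherwise. The last sum is
$1/(e_\sigma d_\sigma)$ if $\sigma<\tau$, and $0$ otherwise. Therefore
$e_\tau d_\tau D$ has the same degrees as $E^*_\tau$.
\end{proof}

We call an edge $[\sigma,\tau]$, $\sigma=\tau^-$, \emph{free} if it comes, after
subdivisions, from a move (F) with centre on $E_\sigma$.

\begin{lemma}\label{lem:index}
Let $\sigma\in\Gamma$ and $N_\sigma=e_\sigma/\varepsilon(\sigma)$.
\begin{enumerate}
\item A free edge $[\sigma,\tau]$ has $\varepsilon=e_\sigma$ and
$n=\ell_\tau e_\sigma d_\sigma=\ell_\tau N_\sigma\, n(\sigma)$.
\item If $\sigma$ was created by a move {\rm(N)}, then $N_\sigma>1$ and exactly one
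edge $[\sigma,\tau]$ is not free; it has $\varepsilon=\varepsilon(\sigma)$,
$n=n(\sigma)$ and $\ell_\tau=1$. Otherwise $N_\sigma=1$ and all the edges starting at
$\sigma$ are free.
\item $N_\sigma$ is the denominator of the rational number
$\varepsilon(\sigma)\,n(\sigma)\,c(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements 1 and 2 hold when the vertex or the edge is created, and subdivisions
preserve them. Statement 3 is clear for $\sigma=0$. Otherwise put $\rho=\sigma^-$,
$\varepsilon=\varepsilon(\sigma)$, $A=e_\sigma d_\sigma c(\sigma)$ and
$B=e_\rho d_\sigma c(\rho)$, so that $e_\rho A-e_\sigma B=1$. By
Lemma~\ref{lem:dual}, $e_\sigma A$ and $e_\sigma B$ are coefficients of $E^*_\sigma$,
and $e_\rho B$ is a coefficient of $\ell_\sigma E^*_\rho$. These three numbers are
thus integers, and so is $e_\rho A$. It follows that
$\varepsilon A,\varepsilon B\in\Z$. The equality
$(e_\rho/\varepsilon)(\varepsilon A)-N_\sigma(\varepsilon B)=1$ shows that
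$\varepsilon A$ is prime to $N_\sigma$, and
$\varepsilon\,n(\sigma)c(\sigma)=\varepsilon A/N_\sigma$.
\end{proof}

\subsection{The type and the tree of a collection}

A \emph{branch} is the curve defined by an irreducible element $f\in\mm$. The
normalization of $R/(f)$ is a discrete valuation ring. Its valuation, with value group
$\Z$, induces a map $v:R\to\Z_{\ge0}\cup\{\infty\}$, called a \emph{curve valuation}.
The degree over $k$ of its residue field is the \emph{residue degree} of the branch.
The valuations $w_\sigma$ are called \emph{divisorial}. A \emph{collection}
$V=(v_1,\dots,v_r)$ consists of pairwise distinct valuations of these two kinds. We
identify a reduced curve with the collection given by its numbered branches.

A modification is a \emph{resolution} of $V$ if the following conditions hold. Each
divisorial $v_i$ is equal to $w_{\sigma_i}$ for some $\sigma_i\in\Gamma$. For each
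curve valuation $v_i$, the strict transform of the branch is regular and meets $E$
transversally at a smooth point $Q_i\in E_{\sigma_i}$ with $k(Q_i)=k_{\sigma_i}$.
Lastly, the points $Q_i$ are distinct. Resolutions exist by embedded resolution of
curves \cite{Stacks}; the condition on $k(Q_i)$ is achieved by one more blow-up. Every
blow-up of a resolution at a closed point is again a resolution. We write
$e_i=e_{\sigma_i}$, $d_i=d_{\sigma_i}$ and $e=(e_1,\dots,e_r)$. Then $e_i$ is the
minimum of $v_i$ on $\mm$ and, for a branch, $d_i$ is its residue degree.

\begin{definition}\label{def:type}
Let $X_1$ be the blow-up of $\mm$, and let $X_{j+1}$ be the blow-up of $X_j$ at those
centres of the $v_i$ which are closed points. The \emph{(equisingularity) type} of $V$
is the isomorphism class of the tree formed by all the points blown up in this process,
together with the proximity relation, the degrees $[k(Q):k]$ and, for each $i$, the
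subset of centres of $v_i$.
\end{definition}

Recall that $Q$ is proximate to $Q'$ if it lies on the strict transform of the
exceptional curve of $Q'$. Types can be compared for different rings $R$. For complex
curves the definition is the classical one, which is equivalent to the topological
type \cite{Wall}.

\begin{definition}\label{def:tree}
Take a resolution of $V$. For each curve valuation $v_i$, attach to $|\Gamma|$ at
$\sigma_i$ a half-line parametrized by $c\in[c(\sigma_i),\infty)$, with
$\varepsilon=e_i$ and $n=e_id_i$; it counts as a free edge with $\ell=1$. Let
$\Theta_i$ be the path $[0,\sigma_i]$, followed by this half-line in the case of a
branch. The \emph{tree of $V$} is $\Theta=\bigcup_i\Theta_i$, together with the paths
$\Theta_i$ and the functions $c$ and $n$.
\end{definition}

The tree does not depend on the resolution. Indeed, a move (N) is a subdivision, a
move (F) at $Q_i$ turns an initial segment of the half-line into an edge, and any
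other move (F) adds an edge outside $\Theta$.

\begin{notations}\label{not:gamma}
For a point $x$ of $|\Gamma|\cup\Theta$, let $x\wedge i$ be the last point of
$[0,x]\cap\Theta_i$. We put
\[
\gamma(x)=\bigl(e_i\,c(x\wedge i)\bigr)_{i\in I},\qquad
m_\sigma=e_\sigma d_\sigma\,\gamma(\sigma),\qquad
c_{ij}=c(\sigma_i\wedge\sigma_j)\quad(i\ne j).
\]
By Lemma~\ref{lem:dual}, the $i$-th coordinate of $m_\sigma$ is the coefficient of
$E_{\sigma_i}$ in $E^*_\sigma$, so $m_\sigma\in\Z^r_{>0}$. Note that $m_0=e$, and that
$\Theta_i$ and $\Theta_j$ coincide exactly up to contact $c_{ij}$. If $v_j$ is given
by the branch $f_j=0$, then the exceptional part of the divisor of $f_j$ is
$E^*_{\sigma_j}$, because a principal divisor has degree $0$ on each $E_\sigma$. Hence
\begin{equation}\label{eq:xi}
\xi_{ij}:=v_i(f_j)=e_i\,e_j\,d_j\,c_{ij}\qquad(i\ne j).
\end{equation}
For two branches, the number $I_{ij}:=d_i\xi_{ij}$ is symmetric in $i$ and $j$; it is
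their intersection multiplicity.
\end{notations}

\begin{proposition}\label{prop:type}
The type of $V$ and the tree of $V$ determine each other.
\end{proposition}

\begin{proof}
Let $\Gamma_j$ be the dual graph of $X_j$. The type gives the moves leading from
$\Gamma_j$ to $\Gamma_{j+1}$ and the degrees of their centres. As $X_j$ is a resolution
for large $j$, the type determines the tree.

Conversely, suppose that the tree is given. We first recover $\varepsilon$, starting
from the root. By Lemma~\ref{lem:index}, if $n$ does not change when $\Theta_i$ passes
through a point $x$, neither does $\varepsilon$; and if $n$ changes, then $\varepsilon$
is multiplied by the denominator of $\varepsilon(x)n(x)c(x)$. So $\varepsilon$ and
$n/\varepsilon$ are known on $\Theta$.

Let $x_i$ be the last point of $\Theta_i\cap|\Gamma_j|$. We show by induction on $j$
that the tree determines $\Gamma_j$, its numbers $e_\sigma,d_\sigma$ and the points
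$x_i$. For $j=1$ there is only the root. The divisors lying over a node of $X_j$
belong to the interior of the corresponding edge or hang from it. Those lying over a
smooth point of $E_\sigma$ hang from $\sigma$, in a direction which depends only on
the point and is different for different points. Therefore the centre of $v_i$ on
$X_j$ is found as follows.
\begin{itemize}
\item If $x_i$ is interior to an edge, the centre is the corresponding node.
\item If $x_i$ is a vertex $\sigma$ and $\Theta_i$ ends there, then $v_i=w_\sigma$.
\item If $x_i$ is a vertex $\sigma$ and $\Theta_i$ goes on, the centre is a smooth
point $Q$ of $E$ on $E_\sigma$, and $[k(Q):k]$ is the value of $n/\varepsilon$ on
$\Theta_i$ just after $\sigma$. Two such valuations have the same centre if and only
if their paths leave $\sigma$ in the same direction.
\end{itemize}
This gives the centres, their degrees and their proximities, and thus $\Gamma_{j+1}$.
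The point $x_i$ changes only in the third case, in which $\Theta_i$ starts along the
new edge $[\sigma,\tau]$. On this edge $\varepsilon$ is constant. If $\Theta_i$
branches off at an interior point, it does so through a free edge at a vertex created
by (N), and $\varepsilon$ increases by Lemma~\ref{lem:index}. So the new $x_i$ is the
first point after $\sigma$ at which $\Theta_i$ ends, or $\varepsilon$ increases, or
$c$ reaches the value $c(\tau)$. This completes the induction, and all the data of
Definition~\ref{def:type} have been found along the way.
\end{proof}

\section{The Poincar\'e series}\label{sec:series}

We compute the series first for the collection of all the exceptional curves of a
modification. The general case is obtained by forgetting some of these curves and
approximating each branch by a divisorial valuation.

\subsection{The Hilbert function}

\begin{definition}\label{def:P}
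For $\alpha\in\Z^r$ let $h(\alpha)=\length_R R/J(\alpha)$ be the \emph{Hilbert
function} of $V$. The \emph{Poincar\'e series} of $V$ is
\begin{equation}\label{eq:p}
P_V(\ut)=\sum_{\alpha}p(\alpha)\,\ut^{\,\alpha},\qquad
p(\alpha)=-\sum_{Y\subset I}(-1)^{\#Y}h(\alpha+\one_Y).
\end{equation}
\end{definition}

If some $\alpha_i$ is negative, the terms of $p(\alpha)$ cancel in pairs, so $P_V$ is
a power series. Comparing coefficients one finds
\[
(t_1\cdots t_r-1)\,P_V(\ut)=\prod_{i\in I}(t_i-1)\cdot
\sum_{\alpha\in\Z^r}\dim_k\bigl(J(\alpha)/J(\alpha+\one)\bigr)\,\ut^{\,\alpha},
\]
which is the definition used in \cite{Duke}.

\begin{lemma}\label{lem:forget}
Suppose that $r\ge2$ and that $v_r$ is divisorial, and let
$V'=(v_1,\dots,v_{r-1})$. Then $P_V|_{t_r=1}=P_{V'}$.
\end{lemma}

\begin{proof}
Fix $\beta\in\Z^{r-1}$ and put
$b(a)=-\sum_{Y\subset I\setminus\{r\}}(-1)^{\#Y}h(\beta+\one_Y,a)$. Then
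$p(\beta,a)=b(a)-b(a+1)$, and $b(0)$ is the coefficient of $\ut^{\,\beta}$ in $P_{V'}$.
The ideals $\{v_r\ge a\}$ have zero intersection, so by Chevalley's lemma they are
eventually contained in any given power of $\mm$. Thus, for large $a$, the ideal
$J(\beta+\one_Y,a)$ does not depend on $Y$, and $b(a)=0$. Hence
$\sum_{a\ge0}p(\beta,a)=b(0)$.
\end{proof}

\subsection{The collection of all the exceptional curves}

Fix a modification $X$. Let $\Gamma'\subset\Gamma$ be a subtree containing the root,
let $E'=\sum_{\sigma\in\Gamma'}E_\sigma$, and let $L$ be a line bundle on $E'$. For
$Y\subset\Gamma'$, let $H_Y(L)\subset H^0(E',L)$ be the space of sections vanishing on
$E_\sigma$ for all $\sigma\in Y$. We put
\[
q(L)=\sum_{Y\subset\Gamma'}(-1)^{\#Y}\dim_kH_Y(L).
\]

\begin{lemma}\label{lem:leaves}
The number $q(L)$ is the coefficient of $\prod_\sigma u_\sigma^{\deg_\sigma L}$ in the
power series
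\[
G_{\Gamma'}(u)=\frac1{(1-u_0)^2}\prod_{\tau\in\Gamma'\setminus\{0\}}
\frac{1-u_{\tau^-}^{\ell_\tau}}{1-u_\tau}.
\]
\end{lemma}

\begin{proof}
If $\deg_\sigma L<0$ for some $\sigma$, then $H_Y(L)=H_{Y\cup\{\sigma\}}(L)$ for all
$Y$, so $q(L)=0$, as required. Assume that all the degrees are nonnegative. If
$\Gamma'=\{0\}$, then $E'=\mathbb P^1_k$ and $q(L)=\deg_0L+1$.

Otherwise let $\tau\ne0$ be a leaf of $\Gamma'$, let
$\Gamma''=\Gamma'\setminus\{\tau\}$, and let $L''$ be the restriction of $L$ to the
corresponding curve $E''$. The point $Q=E_{\tau^-}\cap E_\tau$ is a regular point of
$E''$. A section of $L$ is a pair of sections, on $E''$ and on $E_\tau$, with the same
value at $Q$. By \eqref{eq:node}, $Q$ is a rational point of
$E_\tau\simeq\mathbb P^1_{k_\tau}$. So evaluation at $Q$ is surjective on
$H^0(E_\tau,L)$, and its kernel has dimension $d_\tau\deg_\tau L$ over $k$. For
$Y\subset\Gamma''$ we get
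\[
\dim_kH_Y(L)=\dim_kH_Y(L'')+d_\tau\deg_\tau L,\qquad
H_{Y\cup\{\tau\}}(L)\simeq H_Y\bigl(L''(-Q)\bigr).
\]
The constant $d_\tau\deg_\tau L$ disappears in the alternating sum, because
$\Gamma''\ne\emptyset$. Hence $q(L)=q(L'')-q(L''(-Q))$. Twisting by $-Q$ lowers the
degree on $E_{\tau^-}$ by $\ell_\tau$. By induction, $q(L)$ is the required
coefficient of $G_{\Gamma''}\cdot(1-u_{\tau^-}^{\ell_\tau})/(1-u_\tau)$.
\end{proof}

For the collection $(w_\sigma)_{\sigma\in\Gamma}$ we identify $\alpha\in\Z^\Gamma$
with the divisor $D=\sum\alpha_\sigma E_\sigma$, and we write $T^D$ for the
corresponding monomial.

\begin{proposition}\label{prop:all}
The Poincar\'e series of $(w_\sigma)_{\sigma\in\Gamma}$ is obtained from $G_\Gamma(u)$
by the substitution $u_\sigma=T^{E^*_\sigma}$.
\end{proposition}

\begin{proof}
We use the following facts: $H^0(X,\OO_X)=R$; $H^1(X,\OO_X)=0$; $H^2$ vanishes on
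coherent sheaves on $X$; and a line bundle on $X$ with nonnegative degree on every
$E_\sigma$ is generated by its global sections \cite[Theorem~12.1]{Lipman}. Since $R$
is normal, $J(D)=H^0(X,\OO_X(-D))$. Write $D=\sum a_\sigma E^*_\sigma$, so that
$a_\sigma=\deg_\sigma\OO_X(-D)$, and put $E_Y=\sum_{\sigma\in Y}E_\sigma$. We have to
show that $p(D)$ is the coefficient of $\prod u_\sigma^{a_\sigma}$ in $G_\Gamma$.

Suppose that some $a_\sigma$ is negative. For $\sigma\notin Y$, the bundle
$\OO_X(-D-E_Y)$ has negative degree on $E_\sigma$, so
$J(D+E_Y)=J(D+E_Y+E_\sigma)$. Thus $p(D)=0$.

Suppose now that all the $a_\sigma$ are nonnegative. A section of $\OO_E$ is constant
on each component, so it is determined by its restriction to $E_0$. Hence
$H^0(E,\OO_E)=k$, the map $R\to H^0(E,\OO_E)$ is onto, and $H^1(X,\OO_X(-E))=0$. As
$\OO_X(-D)$ is globally generated, $\OO_X(-D-E)$ is a quotient of a finite sum of
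copies of $\OO_X(-E)$, and its $H^1$ vanishes too. With $L=\OO_X(-D)|_E$ we obtain
\[
J(D)/J(D+E)=H^0(E,L),\qquad J(D+E_Y)/J(D+E)=H_Y(L).
\]
So $h(D+E_Y)=h(D+E)-\dim_kH_Y(L)$, which gives $p(D)=q(L)$. Now apply
Lemma~\ref{lem:leaves}.
\end{proof}

\subsection{The product formula}

Given a resolution of $V$, let $\Sigma_\sigma$ be the finite set of points of
$E_\sigma$ which lie on another exceptional curve or on the strict transform of a
branch of $V$.

\begin{theorem}\label{thm:product}
For every collection $V$ and every resolution of $V$,
\begin{equation}\label{eq:product}
P_V(\ut)=\prod_{\sigma\in\Gamma}\;
\frac{\prod_{Q\in\Sigma_\sigma}\bigl(1-\ut^{\,[k(Q):k_\sigma]\,m_\sigma}\bigr)}
{(1-\ut^{\,m_\sigma})^{2}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $K\subset I$ be the set of indices of the curve valuations. By \eqref{eq:node},
the right hand side is
\begin{equation}\label{eq:F}
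F=\frac1{(1-\ut^{\,m_0})^2}\prod_{\tau\ne0}
\frac{1-\ut^{\,\ell_\tau m_{\tau^-}}}{1-\ut^{\,m_\tau}}\;
\prod_{i\in K}\bigl(1-\ut^{\,m_{\sigma_i}}\bigr).
\end{equation}
If $K=\emptyset$, the theorem follows from Proposition~\ref{prop:all} and
Lemma~\ref{lem:forget}.

In general, note that $F$ does not change when a point $Q_i$ is blown up. Fix $N\ge1$
and, for each $i\in K$, blow up $N$ successive times the point at which the branch
meets $E$. On the new resolution the valuations $w_{\sigma_i}$, $i\in I$, are distinct,
so they form a divisorial collection $W$. We claim that
\begin{equation}\label{eq:approx}
\min\{v_i(g),N\}=\min\{w_{\sigma_i}(g),N\}\qquad(i\in K,\ 0\neq g\in R).
\end{equation}
Indeed, $v_i(g)\ge w_{\sigma_i}(g)$, with equality unless the strict transform of
$g=0$ contains $Q_i$. In the latter case it also contains the $N$ points just blown
up. Each of these blow-ups then raises the order of $g$ along the last exceptional
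curve, so $w_{\sigma_i}(g)\ge N$. This proves the claim.

By \eqref{eq:approx}, $V$ and $W$ define the same ideal $J(\alpha)$ for
$\alpha\le N\one$. Hence $P_V\equiv P_W$ modulo $(t_1^N,\dots,t_r^N)$. By the first
case, $F=P_W\prod_{i\in K}(1-\ut^{\,m_{\sigma_i}})$, and the $i$-th coordinate of
$m_{\sigma_i}$ is $w_{\sigma_i}(f_i)\ge N$. So $P_V\equiv F$ modulo the same ideal.
Since $N$ is arbitrary, $P_V=F$.
\end{proof}

\begin{remark}
For $k=\C$ all the degrees in \eqref{eq:product} are $1$, and the exponent of
$1-\ut^{\,m_\sigma}$ is minus the Euler characteristic of
$E_\sigma\setminus\Sigma_\sigma$. This is the formula of \cite{Duke,DG}. At the other
extreme, let $f\in k[x,y]$ be an irreducible form of degree $d$, separable or not. For
the branch $f=0$ the theorem gives $(1-t^d)/(1-t)^2$, the Hilbert series of
$k[x,y]/(f)$.
\end{remark}

\begin{corollary}[Projection formula]\label{cor:torres}
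Suppose that $r\ge2$ and that $v_j$ is a curve valuation, and let $V'$ be obtained
from $V$ by deleting $v_j$. Then
\[
P_V|_{t_j=1}=\Bigl(1-\prod_{i\ne j}t_i^{\xi_{ij}}\Bigr)\,P_{V'} .
\]
\end{corollary}

\begin{proof}
All the coordinates of the $m_\sigma$ are positive, so we may put $t_j=1$ in
\eqref{eq:product}. A resolution of $V$ is also one of $V'$. The only factor which
does not occur for $V'$ is that of $Q_j$, and the $i$-th coordinate of $m_{\sigma_j}$
is $\xi_{ij}$.
\end{proof}

We now rewrite the formula in terms of the tree. A finite product
$\prod(1-\ut^{\,\alpha})^{\mu(\alpha)}$ with $\alpha\in\Z^r_{>0}$ determines the
integers $\mu(\alpha)$, as one sees by looking at a minimal $\alpha$ for which two such
expressions differ. So $P_V$ determines the element $\mu_V=\sum\mu(\alpha)[\alpha]$ of
the free abelian group on $\R^r_{>0}$. For $x\in\Theta$, let $\Delta(x)$ be the set of
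directions of $\Theta$ at $x$ which point away from the root. For
$\delta\in\Delta(x)$, let $n(\delta)$ be the index just after $x$ in that direction.

\begin{corollary}\label{cor:tree}
One has
\begin{equation}\label{eq:mu}
\mu_V=-[e]+\sum_{x\in\Theta}\mu_x,\qquad
\mu_x=\sum_{\delta\in\Delta(x)}[\,n(\delta)\gamma(x)\,]-[\,n(x)\gamma(x)\,].
\end{equation}
\end{corollary}

\begin{proof}
Clearly $\mu_x=0$ if $x$ is not a vertex. By \eqref{eq:F}, $\mu_V+[e]$ is the sum over
$\sigma\in\Gamma$ of the elements $\sum_\delta[\ell_\delta m_\sigma]-[m_\sigma]$. Here
$\delta$ runs over all the edges and half-lines starting at $\sigma$, and
$\ell_\delta$ is the corresponding number $\ell$. For a free $\delta$ we have
$\ell_\delta m_\sigma=n(\delta)\gamma(\sigma)$, by Lemma~\ref{lem:index}. If all the
$\delta$ are free, then also $m_\sigma=n(\sigma)\gamma(\sigma)$. If one of them is not
free, its term cancels $-[m_\sigma]$, and it has $n(\delta)=n(\sigma)$. In both cases
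the element attached to $\sigma$ equals
$\sum_\delta[n(\delta)\gamma(\sigma)]-[n(\sigma)\gamma(\sigma)]$.

This proves \eqref{eq:mu} with $|\Gamma|\cup\Theta$ in the place of $\Theta$. If
$\tau\notin\Theta$ is a leaf, then $\gamma(\tau)=\gamma(\tau^-)$, so the two terms
given by the edge $[\tau^-,\tau]$ cancel. Removing such leaves one after another we
arrive at $\Theta$.
\end{proof}

\section{Recovering the type from the Poincar\'e series}\label{sec:recover}

By Proposition~\ref{prop:type}, in order to recover the type it is enough to find each
path $\Theta_i$, with its functions $c$ and $n$, and the numbers $c_{ij}$, which tell
how the paths are glued. We begin with the paths.

\subsection{One valuation and divisorial collections}

\begin{proposition}\label{prop:one}
The series $P_v$ of a single valuation determines its tree and its number $e$. For a
branch of residue degree $d$ one has $\lim_{t\to1}(1-t)P_v(t)=d$.
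\end{proposition}

\begin{proof}
Let $1\le c_1<\dots<c_g$ be the contacts at which the index changes, and let
$1=n_0<n_1<\dots<n_g$ be its successive values. For a branch, \eqref{eq:mu} reads
\[
\mu_v=-[e]+\sum_{j=1}^g\bigl([n_jc_je]-[n_{j-1}c_je]\bigr).
\]
For a divisorial valuation there is one more term, $-[n_gc_{g+1}e]$, where $c_{g+1}$
is the contact at the end of the path. In the sequence
\[
e\le n_0c_1e<n_1c_1e<n_1c_2e<n_2c_2e<\cdots
\]
only the first two terms can be equal, and they occur in $\mu_v$ with the same sign.
So there is no cancellation, and $\mu_v$ determines the sequence. The sequence gives
$e,c_1,n_1,c_2,\dots$ in turn, and its length is odd exactly for a branch. In that
case the limit equals $n_g/e=d$.
\end{proof}

\begin{theorem}\label{thm:div}
Two collections of divisorial valuations with the same Poincar\'e series have the same
type.
\end{theorem}

\begin{proof}
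By Lemma~\ref{lem:forget}, $P_V$ determines the series of all the subcollections. By
Proposition~\ref{prop:one}, we know each $\Theta_i$ and the numbers $e_i$ and
$c(\sigma_i)$. It remains to find $c_{12}$ when $r=2$. Let $b_1$ be the maximum of
$e_2\alpha_1/(e_1\alpha_2)$ over the vectors $\alpha$ which occur in $\mu_V$, and
define $b_2$ by exchanging the indices.

On the multiples of $\gamma(x)$ this quotient is
$c(x\wedge1)/c(x\wedge2)\le c(\sigma_1)/c_{12}$, and on $e$ it is $1$. So $b_1\le1$ if
$c(\sigma_1)=c_{12}$. If $c(\sigma_1)>c_{12}$, the bound is attained only at
$x=\sigma_1$. This point is then an end of $\Theta$ and contributes a single term to
\eqref{eq:mu}, which cannot cancel; hence $b_1=c(\sigma_1)/c_{12}>1$. As
$\sigma_1\ne\sigma_2$, we have $b_i>1$ for at least one $i$, and for such an $i$ we get
$c_{12}=c(\sigma_i)/b_i$.
\end{proof}

\subsection{Curves}

From now on $C$ is a reduced curve with branches $C_1,\dots,C_r$, $r\ge2$. To reach
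the series of the branches through Corollary~\ref{cor:torres} we need the numbers
$\xi_{ij}$. The next lemma is the argument of \cite[Section~5]{Delgado}, with the
residue degree taken into account.

\begin{lemma}\label{lem:products}
For every $i\in I$, the series $P_C$ determines $M_i=d_i\prod_{j\ne i}\xi_{ij}$.
\end{lemma}

\begin{proof}
Put $t_i=t$ and $t_j=1$ for $j\ne i$. By Corollary~\ref{cor:torres}, applied $r-1$
times, $P_C$ becomes
\begin{equation}\label{eq:special}
P_{C_i}(t)\prod_{j\ne i}\bigl(1-t^{\xi_{ij}}\bigr).
\end{equation}
By Proposition~\ref{prop:one}, the quotient of this rational function by $(1-t)^{r-2}$
has the value $M_i$ at $t=1$.
\end{proof}

The \emph{weight} of a ray $\R_{>0}\,\beta\subset\R^r_{>0}$ is the sum of the
coefficients in $\mu_C$ of the vectors lying on it. For $r\ge3$ and $i\ne j$, let
\[
\rho_{ij}=\min\{\beta_i/\beta_j:\ \text{the ray of $\beta$ has positive weight}\}.
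\]
These numbers depend only on $P_C$.

\begin{lemma}\label{lem:ratios}
Let $r\ge3$. There are rays of positive weight and, for each $j$, the quotient
$\xi_{ij}/\rho_{ij}$ does not depend on $i\neq j$.
\end{lemma}

\begin{proof}
Put $s(x)=\#\Delta(x)$. All the $\Theta_i$ are half-lines, so $s(x)\ge1$ for every
$x\in\Theta$. We call $x$ a \emph{fork} if $s(x)\ge2$. Let $x_0$ be the last point
common to all the $\Theta_i$; it is the first fork. If $x\le x_0$, then
$\gamma(x)=c(x)\,e$. If $x>x_0$, then $c(x\wedge i)$ takes both values $c(x_0)$ and
$c(x)$ as $i$ varies, so $\gamma(x)$ is not on the ray of $e$.

The element $\mu_x$ contributes $s(x)-1\ge0$ to the weight of the ray of $\gamma(x)$.
By \eqref{eq:mu}, the ray of $e$ has weight $s(x_0)-2$. So the rays of positive weight
are those of the vectors $\gamma(x)$, $x\in B$, where $B$ is the set of all forks,
with $x_0$ removed if $s(x_0)=2$. As $r\ge3$, the set $B$ is not empty. Thus
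\[
\rho_{ij}=\frac{e_i}{e_j}\,\min_{x\in B}\frac{c(x\wedge i)}{c(x\wedge j)} .
\]
By \eqref{eq:xi}, it suffices to show that the minimum is $c_{ij}$ times a number
independent of $i$. Let $z$ be the last fork on $\Theta_j$. We have $c_{ij}\le c(z)$
for all $i\ne j$.

\emph{Case 1: $z\in B$.} For $x\in B$, the point $x\wedge j$ is a fork on $\Theta_j$,
so $c(x\wedge j)\le c(z)$. Since $\Theta$ is a tree,
$c(x\wedge i)\ge\min\{c(x\wedge j),c_{ij}\}$. Therefore
\[
\frac{c(x\wedge i)}{c(x\wedge j)}\ \ge\ \min\Bigl\{1,\frac{c_{ij}}{c(x\wedge j)}\Bigr\}
\ \ge\ \frac{c_{ij}}{c(z)},
\]
with equality for $x=z$. The minimum is $c_{ij}/c(z)$.

\emph{Case 2: $z\notin B$.} Then $z=x_0$, $s(x_0)=2$, and $\Theta_j$ is the only path
leaving $x_0$ in its direction. Hence $c_{ij}=c(x_0)$ for all $i\ne j$. The other
$r-1\ge2$ paths have a last common point $z'>x_0$. It belongs to $B$, and every
$x\in B$ satisfies $x\ge z'$. So $c(x\wedge j)=c(x_0)$ and $c(x\wedge i)\ge c(z')$,
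with equality for $x=z'$. The minimum is $c(z')/c(x_0)$, which, like $c_{ij}$, does
not depend on $i$.
\end{proof}

\begin{theorem}\label{thm:curves}
The type of a reduced curve $C$ is determined by its Poincar\'e series $P_C$ and by
the residue degrees $d_1,\dots,d_r$ of its branches.
\end{theorem}

\begin{proof}
For $r=1$ this follows from Proposition~\ref{prop:one}. For $r\ge2$ we first find the
numbers $I_{ij}=d_i\xi_{ij}$. If $r=2$, then $I_{12}=M_1$. If $r\ge3$,
Lemma~\ref{lem:ratios} gives
\[
\frac{I_{ij}}{I_{lj}}=\frac{d_i\,\rho_{ij}}{d_l\,\rho_{lj}}\qquad(i,l\ne j).
\]
On the other hand, $I_{lj}=I_{jl}$, so Lemma~\ref{lem:products} gives
$\prod_{l\ne j}I_{lj}=d_j^{\,r-2}M_j$. Multiplying the ratios over $l\ne j$ we obtain
\[
I_{ij}^{\,r-1}=d_j^{\,r-2}\,M_j\prod_{l\ne j}\frac{d_i\,\rho_{ij}}{d_l\,\rho_{lj}} ,
\]
which determines the positive number $I_{ij}$.

Thus all the $\xi_{ij}$ are known, and \eqref{eq:special} gives the series $P_{C_i}$.
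By Proposition~\ref{prop:one} we know $\Theta_i$ and $e_i$. Finally, \eqref{eq:xi}
gives the contacts $c_{ij}$.
\end{proof}

\begin{corollary}\label{cor:hilbert}
For a reduced curve, each of the following data determines the other two: the type;
the Hilbert function $h$; the series $P_C$ together with $(d_1,\dots,d_r)$.
\end{corollary}

\begin{proof}
The function $h$ determines $P_C$ and the series $P_{C_i}$, hence also the $d_i$ by
Proposition~\ref{prop:one}. These data determine the type by
Theorem~\ref{thm:curves}. The type determines the series of all the subcurves by
Corollary~\ref{cor:tree}, and $h$ is recovered from them by the usual inversion (see
\cite{GN}), as follows. Negative coordinates of $\alpha$ may be replaced by $0$, and
$h(0)=0$. If $\alpha\ge0$ has support $K\ne\emptyset$, consider formula \eqref{eq:p}
for the subcurve indexed by $K$, at the point $\alpha-\one_K$. It expresses
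$h(\alpha)$ through a known coefficient and values of $h$ at smaller points.
\end{proof}

The series alone retains part of the information on the residue degrees.

\begin{proposition}\label{prop:degrees}
If two curves $C$ and $C'$ with $r\ge2$ branches have the same Poincar\'e series, then
$\prod_i(d'_i/d_i)$ is the $(r-1)$-th power of a rational number.
\end{proposition}

\begin{proof}
There is nothing to prove for $r=2$. For $r\ge3$, Lemma~\ref{lem:ratios} gives positive
rational numbers $\lambda_j$ with $\xi'_{ij}=\lambda_j\xi_{ij}$. Put $a_i=d'_i/d_i$.
Both $d_i\xi_{ij}$ and $d'_i\xi'_{ij}$ are symmetric, so $a_i\lambda_j=a_j\lambda_i$.
Hence $\lambda_j=\kappa a_j$ for a rational $\kappa$ independent of $j$. The equality
$M'_1=M_1$ now reads $\kappa^{r-1}\prod_ia_i=1$.
\end{proof}

\section{Real curves}\label{sec:real}

In this section $R=\R[[x,y]]$. A branch has residue degree $1$ if its complexification
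is irreducible, in which case we call it \emph{real}. It has residue degree $2$ if its
complexification is a pair of conjugate branches.

\begin{remark}
The valuations considered in \cite{Real1,Real2} are the restrictions to real germs of
curve and divisorial valuations of the complex plane. They are plane valuations of $R$
in our sense, so Theorem~\ref{thm:product} computes the series \eqref{eq:p} of any
collection of them. Two conjugate valuations have the same restriction; by
\eqref{eq:p}, repeating a valuation just replaces its variable by the product of two
variables.
\end{remark}

\begin{corollary}\label{cor:real}
Let $C$ be a reduced real plane curve with $r$ branches.
\begin{enumerate}
\item The series $P_C$ and the set of indices of the real branches determine the
topological type of the complexification of $C$.
\item For $r\ge2$, the series $P_C$ determines the number of real branches modulo
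$r-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Blow-ups commute with complexification. So the tree of infinitely near points of the
complex curve is obtained from that of $C$ by taking two copies of each maximal
subtree of points of degree $2$, with the same proximities. Now 1 follows from
Theorem~\ref{thm:curves}. If $C$ has $b$ real branches, then $\prod d_i=2^{r-b}$, and
2 follows from Proposition~\ref{prop:degrees}.
\end{proof}

\begin{example}\label{ex:twins}
\emph{The series alone is not enough.} For $r\ge2$ consider the curves
\[
C:\ y\prod_{j=1}^{r-1}(y-jx^2)=0,\qquad C':\ y\prod_{j=1}^{r-1}(y^2+jx^2)=0 .
\]
Both have $e=\one$. The tree of $C$ has index $1$ everywhere, and its $r$ paths
separate at contact $2$. The paths of $C'$ separate at the root, one with index $1$
and the others with index $2$. By \eqref{eq:mu},
\[
P_C(\ut)=P_{C'}(\ut)=\frac{\bigl(1-(t_1\cdots t_r)^2\bigr)^{r-1}}{1-t_1\cdots t_r}.
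\]
The multiplicities of the curves are $r$ and $2r-1$, so the literal analogue of
Yamamoto's theorem is false for every $r\ge2$. The numbers of real branches are $r$
and $1$, so the modulus in Corollary~\ref{cor:real}(2) is the best possible.
\end{example}

\begin{example}\label{ex:order}
\emph{The unordered list of residue degrees is not enough.} Number the branches of
\[
C:\ y\,(y^2+x^4)(x^2+y^2)=0,\qquad C':\ (x^2+y^2)(x^2+y^2+x^4)\,y=0
\]
in the order in which they are written. The residue degrees are $(1,2,2)$ and
$(2,2,1)$. In both cases $e=\one$, $c_{13}=c_{23}=1$ and $c_{12}=2$. The two
directions at the root have indices $1$ and $2$. At the other fork
$\gamma=(2,2,1)$; there the index passes from $1$ to $1$ and $2$ for $C$, and from $2$
to $2$ and $2$ for $C'$. Hence
\[
P_C(\ut)=P_{C'}(\ut)=(1+t_1t_2t_3)\,(1-t_1^4t_2^4t_3^2).
\]
The complexification of $C$ has three branches with a common tangent, and that of $C'$
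does not. So the curves are not equisingular, whatever the numbering.
\end{example}

\begin{remark}
Theorems~\ref{thm:div} and \ref{thm:curves} have no analogue for collections
containing valuations of both kinds, as is already known over $\C$ \cite{CDG-Hilb}.
For instance, let $v_1$ be given by the branch $y=0$ and let $v_2$ be the monomial
valuation with $v_2(x)=1$ and $v_2(y)=a$. By \eqref{eq:mu}, $P_V=1/(1-t_1t_2)$ for
every integer $a\ge1$.
\end{remark}

\end{document}
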